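# A short proof of Bate's tangent characterisation of rectifiable metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bate proved that a subset of a metric space with finite $\mathcal H^n$ measure and positive lower density is $n$-rectifiable if and only if, at almost every point, its tangents are uniformly bi-Lipschitz to $\mathbb R^n$. We give a short, direct proof. It uses Brouwer's fixed point theorem and the Hardy–Littlewood maximal inequality to invert one approximate chart on a set of positive measure. It needs no Hölder surface, projection theorem or Alberti representation. We also prove the Gromov–Hausdorff form of the theorem, and show by an example that this form needs a non-degeneracy condition omitted from its original statement.

## 1. Introduction

Throughout, $(X,d)$ is a complete metric space, $E\subset X$ is $\mathcal H^n$-measurable with $\mathcal H^n(E)<\infty$, and $\mu=\mathcal H^n|_E$. Hausdorff measure is defined using $\sum\operatorname{diam}^n$. We write $B(x,r)$ and $U(x,r)$ for closed and open balls, and put $\Theta_*(x)=\liminf_{r\to0}r^{-n}\mu(B(x,r))$. The set $E$ is *$n$-rectifiable* if countably many Lipschitz images of subsets of $\mathbb R^n$ cover $\mu$-almost all of it.

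Replacing $X$ by $\overline E$, we assume that $X$ is separable and lies isometrically in $(\ell^\infty,\|\cdot\|)$. On $\mathbb R^n$ we use the maximum norm $|\cdot|$, whose closed balls are the cubes $Q(y,t)$. Let $\operatorname{biLip}(K)$ be the class of spaces isometric to some $(\mathbb R^n,\rho)$ with
$$K^{-1}|p-q|\le\rho(p,q)\le K|p-q|.$$
Using the Euclidean norm here would only change $K$.

A pointed metric measure space $(Y,\rho,\nu,y)$ belongs to $\operatorname{Tan}(\mu,x)$ if the following holds for some $r_k\to0$. The space $Y$ and all the spaces $(X,d/r_k)$ embed isometrically in one complete separable space, in which the copies of $x$ converge to $y$ and the copies of $\mu/\mu(B(x,r_k))$ converge weakly to $\nu$. Weak convergence is tested on bounded continuous functions of bounded support; Lipschitz ones suffice. This is the convergence of [GMS], which Bate's distance $d_*$ metrises. Limits are unique up to isometries of supports preserving measure and base point.

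The main theorem is the following.

**Theorem A** (Bate [B2, Theorem 1.2]). *The following are equivalent.*

1. *$E$ is $n$-rectifiable.*
2. *For $\mu$-a.e. $x$, $\Theta_*(x)>0$ and $\operatorname{Tan}(\mu,x)=\{(\mathbb R^n,\|\cdot\|_x,\mathcal H^n/2^n,0)\}$ for some norm $\|\cdot\|_x$.*
3. *For $\mu$-a.e. $x$, $\Theta_*(x)>0$ and there is $K_x$ such that the support of every element of $\operatorname{Tan}(\mu,x)$ belongs to $\operatorname{biLip}(K_x)$.*

It has a Gromov–Hausdorff form.

**Theorem B** (cf. [B2, Theorem 1.1]). *Suppose that for $\mu$-a.e. $x$ we have $\Theta_*(x)>0$, and there are $K_x$, spaces $Y_r=(\mathbb R^n,\rho_r)\in\operatorname{biLip}(K_x)$ and sets $E_r\subset E\cap B(x,r)$ such that, as $r\to0$,*

- (a) $\mu(B(x,r)\setminus E_r)=o(r^n)$;
- (b) $d_{GH}(B_{Y_r}(0,r),E_r)=o(r)$;
- (c) $\liminf_{r\to0}\inf_{z\in E_r}r^{-n}\mu(B(z,\varepsilon r))>0$ *for every* $\varepsilon>0$.

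*Then $E$ is $n$-rectifiable.*

Condition (c) says that $\mu$ sees all of $E_r$. It corresponds to the lower mass bound in the classical definition of weak linear approximability [M, Chapter 16]. It is absent from [B2, Theorem 1.1], which is deduced there from the assertion that (a) and (b) imply statement 3. Read literally, that assertion and that theorem are false, because a null set can supply the approximation in (b). Section 6 gives a counterexample. Theorem A is unaffected.

### Previous work

The Euclidean criterion, with approximation by planes, is due to Marstrand and Mattila; see [M, Chapter 16].

Bate's proof of $3\Rightarrow1$ has two large components. The first constructs a Hölder surface lying mostly in $E$, by induction over scales and over skeleta of cubes. The second is his nonlinear Besicovitch–Federer theorem [B1], which rests on Alberti representations and on the rectifiability criterion of Bate and Li [BL]. The later strengthening of [B1] by Bate and Weigt [BW] also uses [BL].

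For $n=1$, Bate and Valentine [BV] showed that connected tangents suffice. Bate, Hyde and Schul [BHS] proved a quantitative analogue for Ahlfors regular spaces approximated by normed spaces, using Reifenberg parametrisations and corona decompositions. I know of no proof of Theorem A for general $n$ other than that of [B2].

### What is new

The new contribution is Proposition 2, whose short proof replaces both components of Bate's argument.

Let $f$ be one approximate chart. By Brouwer's theorem, the equation $f(z)=y$ is stably solvable on a compact set near $E$. For many $y$, the maximal inequality confines the solutions at every scale to boundedly many balls. One cluster of balls retains stable solvability, and a chart at that scale pushes it closer to $E$. In the limit we get a solution in $E$. Stability then makes this solution a Lipschitz function of $y$ on a set of positive measure.

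Besides the tools just named, the proof of $3\Rightarrow1$ uses only the Tietze and McShane extension theorems, Gromov's compactness theorem and basic measure theory. As in [B2], the implication $1\Rightarrow2$ comes from Kirchheim's theorem.

Some ingredients have known antecedents. The stability notion in Section 2 is essentially Holsztyński's notion of a universal map [H]. Obtaining bi-Lipschitz pieces from robust surjectivity goes back to David [D]. The use of a maximal function in the target, followed by a Lipschitz selection from finite fibres, parallels Ambrosio and Kirchheim [AK, §7]. No result of these three papers is used.

### Density facts

By [F, 2.10.18–19], $\limsup_{r\to0}(2r)^{-n}\mu(B(x,r))\le1$ for $\mu$-a.e. $x$. Also, $\mu$-a.e. point $x$ of a closed set $F$ is a *density point* of $F$, meaning that $\mu(B(x,r)\setminus F)=o(r^n)$.

Call a compact set $C\subset E$ *regular* if, for some $\eta\in(0,1)$,
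$$\eta r^n\le\mu(B(x,r))\le\eta^{-1}r^n\qquad(x\in C,\ 0<r<1).\tag{1}$$
For fixed $\eta$, the points satisfying these bounds form a closed set. If $\Theta_*>0$ almost everywhere, these sets exhaust almost all of $E$ as $\eta\to0$. By inner regularity, every measurable set of positive measure then contains a regular set of positive measure.

## 2. Stable covering

Let $f:\ell^\infty\to\mathbb R^n$ be 1-Lipschitz. Say that a compact set $Z\subset\ell^\infty$ *stably covers* a cube $Q$ if every continuous map $u:Z\to Q$ agrees with $f$ at some point of $Z$.

Taking $u$ constant shows that then $Q\subset f(Z)$. Clearly $Z$ also stably covers every cube contained in $Q$.

**Lemma 1.** *Suppose that $Z$ stably covers $Q=Q(y,t)$.*

- (i) *$Z\cap f^{-1}(Q)$ stably covers $Q$.*
- (ii) *If $Z$ is a finite disjoint union of compact sets, one of them stably covers $Q$.*
- (iii) *If $\pi:Z\to\ell^\infty$ is continuous and moves points by at most $t/2$, then $\pi(Z)$ stably covers $Q(y,t/2)$.*

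*Proof.* (i) By Tietze's theorem, a continuous map $Z\cap f^{-1}(Q)\to Q$ extends to a continuous map $Z\to Q$. Any point where the extension agrees with $f$ lies in $f^{-1}(Q)$.

(ii) Otherwise each piece has a continuous map to $Q$ that nowhere agrees with $f$. Together these give such a map on $Z$.

(iii) Let $u:\pi(Z)\to Q(y,t/2)$ be continuous. Then $u\circ\pi+f-f\circ\pi$ maps $Z$ into $Q$, so it agrees with $f$ at some $z$. This says that $u(\pi(z))=f(\pi(z))$. ∎

## 3. The main argument

An *$(L,\delta)$-chart* for $C$ at $(x,r)$ consists of a 1-Lipschitz map $\varphi:\ell^\infty\to\mathbb R^n$ and an $L$-Lipschitz map $\psi:\mathbb R^n\to\ell^\infty$ such that $\varphi(x)=0$, $\psi(0)=x$ and
$$\|\psi\varphi(c)-c\|\le\delta r,\qquad|\varphi\psi(p)-p|\le\delta r,\qquad\operatorname{dist}(\psi(p),C)\le\delta r$$
for all $c\in C\cap B(x,r)$ and $p\in Q(0,r)$.

Say that $C$ is *$L$-flat* at $x$ if, for every $\delta>0$, it has an $(L,\delta)$-chart at $(x,r)$ for all sufficiently small $r$.

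**Proposition 2.** *Let $C$ be regular with $\mu(C)>0$. Suppose that at almost every $x\in C$, the set $C$ is $L_x$-flat for some $L_x$. Then $C$ contains a bi-Lipschitz image of a compact subset of $\mathbb R^n$ of positive Lebesgue measure.*

*Proof.* Choose an integer $L\ge1$ such that the set of points where $C$ is $L$-flat is not $\mu$-null. With $\eta$ as in (1), put
$$\varepsilon=\frac1{2L+4},\qquad N=\frac{(200L)^n}{\eta^2},\qquad A=4N+3,\qquad\delta=\frac{\varepsilon}{4A}.$$
For some $r_0>0$, the set
$$G=\{x\in C:\ C\text{ has an $(L,\delta)$-chart at $(x,r)$ for all }0<r\le r_0\}$$
is not $\mu$-null. We do not need it to be measurable. Choose $x_0\in G$ that is a density point of $\overline G$.

Let $s>0$ be small, with $As\le r_0$ and $5Ls<1$. Let $(f,\psi_0)$ be an $(L,\delta)$-chart at $(x_0,3s)$, and put $\Omega=U(x_0,5Ls)$. Stable covering will always refer to this $f$.

**Step 1: good values.** Call $y\in Q(0,s)$ *good* if, for every $t>0$, the set $V=\Omega\cap f^{-1}(Q(y,2t))$ satisfies
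$$\mu(V)\le N\eta(t/2)^n\qquad\text{and}\qquad\mu(V\setminus\overline G)<\eta(t/2)^n.\tag{2}$$

Let $\sigma$ be a finite measure on $\mathbb R^n$ and let $\lambda>0$. By the $5r$-covering lemma, the set of $y$ with $\sigma(Q(y,2t))\ge\lambda(t/2)^n$ for some $t>0$ has outer Lebesgue measure at most $40^n\sigma(\mathbb R^n)/\lambda$. Apply this maximal inequality to $f_\#(\mu|_\Omega)$ and to $f_\#(\mu|_{\Omega\setminus\overline G})$. The points of $Q(0,s)$ that are not good have outer measure at most
$$\frac{40^n\mu(\Omega)}{N\eta}+\frac{40^n\mu(\Omega\setminus\overline G)}{\eta}\le s^n+o(s^n).$$
Fix $s$ so small that this is less than $(2s)^n$. The good values then have positive outer measure.

For good $y$, the fibre
$$F(y)=C\cap\Omega\cap f^{-1}(y)$$
has at most $N$ points. Indeed, for small $t$, the balls of radius $t$ about finitely many of its points are disjoint subsets of $V$, so (1) and (2) bound their number.

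**Step 2: witnesses.** A *$(y,t)$-witness* is a compact set $Z\subset\ell^\infty$ that stably covers $Q(y,t)$ and satisfies
$$\operatorname{dist}(z,C)\le\varepsilon t\quad\text{and}\quad B(z,t)\subset\Omega\qquad\text{for all }z\in Z.$$

The set $Z_*=\psi_0(Q(0,3s))$ is a $(y,s)$-witness for every $y\in Q(0,s)$. It lies in $B(x_0,3Ls)$ and within $3\delta s\le\varepsilon s$ of $C$, so it suffices to check that it stably covers $Q(0,2s)$. If $u:Z_*\to Q(0,2s)$ is continuous, then
$$p\mapsto u(\psi_0(p))+p-f(\psi_0(p))$$
maps $Q(0,3s)$ continuously into itself. By Brouwer's theorem it has a fixed point $p$, and $u$ agrees with $f$ at $\psi_0(p)$.

**Step 3: passing to the next scale.**

> *Let $y$ be good, let $0<t\le s$, and let $Z$ be a $(y,t)$-witness. Then the closed $t/2$-neighbourhood of $Z$ contains a set $Z'$ with $\operatorname{diam}Z'\le At$ that is a $(y',t/4)$-witness for every $y'\in Q(y,t/4)$.*

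By Lemma 1(i) we may assume that $f(Z)\subset Q(y,t)$. For $z\in Z$, the ball $B(z,t)$ then lies in $V$. It contains a ball of radius $t/2$ centred on $C$, so it has measure at least $\eta(t/2)^n$. By (2), at most $N$ of these balls can be pairwise disjoint, and each of them meets $\overline G$.

Doubling a maximal disjoint family, we cover $Z$ by at most $N$ closed balls of radius $2t$. Their union has finitely many components, each closed and of diameter at most $4Nt$. By Lemma 1(ii) we may therefore assume that $\operatorname{diam}Z\le4Nt$.

Choose $x\in G$ within $2t$ of a point of $Z$, so that $Z\subset B(x,(A-1)t)$. Take an $(L,\delta)$-chart $(\varphi,\psi)$ at $(x,At)$. Its error is $\delta At=\varepsilon t/4$. Put
$$\pi=\psi\circ\varphi,\qquad Z'=\pi(Z).$$

Let $z\in Z$. Since $|\varphi(z)|\le At$, we have $\operatorname{dist}(\pi(z),C)\le\varepsilon t/4$. Choose $c\in C$ with $\|z-c\|\le\varepsilon t$. Then $c\in B(x,At)$, so
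$$\|\pi(z)-z\|\le\|\pi(z)-\pi(c)\|+\|\pi(c)-c\|+\|c-z\|\le(L+2)\varepsilon t=t/2.$$
Hence $B(\pi(z),t/4)\subset B(z,t)\subset\Omega$ and $\operatorname{diam}Z'\le At$. By Lemma 1(iii), $Z'$ stably covers $Q(y,t/2)$, which contains $Q(y',t/4)$. This proves the claim.

**Step 4: solving $f=y$ in $C$.** Let $y$ be good, let $t\le s$, and let $Z_0$ be a $(y,t)$-witness. Put $t_j=4^{-j}t$. Iterating Step 3 gives $(y,t_j)$-witnesses $Z_j$, with $Z_{j+1}$ in the closed $t_j/2$-neighbourhood of $Z_j$.

Choose $z_j\in Z_j$ with $f(z_j)=y$. Since $\operatorname{dist}(z_j,C)\to0$ and $C$ is compact, a subsequence converges to some $x\in C$. We have $f(x)=y$ and
$$\operatorname{dist}(x,Z_j)\le\sum_{i\ge j}t_i/2<t_j\qquad(j\ge0).\tag{3}$$
The case $j=0$ gives $x\in\Omega$, so $x\in F(y)$. We have shown:
$$\text{if $y$ is good and $t\le s$, every $(y,t)$-witness is at distance at most $t$ from $F(y)$.}\tag{4}$$

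For each good $y$, run this construction from $Z_0=Z_*$ and $t=s$, and call the resulting point $g(y)\in F(y)$.

Let $y'$ be another good value with $|y-y'|\le s/4$. Choose $j\ge1$ with $t_j/4<|y-y'|\le t_j$. By Step 3, the set $Z_j$ built for $y$ has diameter at most $4At_j$ and is also a $(y',t_j)$-witness. Applying (3) to $y$ and (4) to $y'$ gives
$$\operatorname{dist}(g(y),F(y'))\le(4A+2)t_j\le\Lambda|y-y'|,\qquad\Lambda=16A+8.\tag{5}$$

**Step 5: a Lipschitz inverse.** Fix a countable dense subset of $C$. For each good $y$ the fibre $F(y)$ is finite. So there are a point $a$ of this dense set and a rational $\tau\in(0,s)$ with
$$g(y)\in B(a,\tau),\qquad F(y)\cap B(a,2\tau)=\{g(y)\}.$$
Some pair $(a,\tau)$ serves for all $y$ in a set $P$ of positive outer measure.

Let $y,y'\in P$. If $\Lambda|y-y'|\le\tau$, then by (5) a point of $F(y')$ nearest to $g(y)$ lies in $B(a,2\tau)$. That point is therefore $g(y')$, and $\|g(y)-g(y')\|\le\Lambda|y-y'|$. If $\Lambda|y-y'|>\tau$, then $\|g(y)-g(y')\|\le2\tau<2\Lambda|y-y'|$.

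Thus $g|_P$ is Lipschitz, and it extends to a Lipschitz map $\overline P\to C$. The 1-Lipschitz map $f$ is a left inverse of this extension, which is therefore bi-Lipschitz. ∎

## 4. Proof of Theorem A

It remains to translate between tangents and charts.

Let $C$ be regular and $x\in C$. By (1), $C$ is a doubling metric space, so Gromov's compactness theorem [G, §6] applies. Every sequence $r_k\to0$ has a subsequence for which there are a proper metric space $W$, a closed set $T\subset W$, a point $o\in T$ and isometric embeddings
$$i_k:(C,d/r_k)\to W,\qquad i_k(x)=o,$$
with $i_k(C)\to T$ locally in the Hausdorff sense. This means that, for each $R$, the part of either set in $B(o,R)$ lies within a distance tending to $0$ of the other set. We call $(T,o)$ a *blow-up* of $C$ at $x$.

**Lemma 3.** *Suppose that $\Theta_*>0$ almost everywhere. Suppose also that, for every regular $C$ and almost every $x\in C$, there is $K$ such that all blow-ups of $C$ at $x$ belong to $\operatorname{biLip}(K)$. Then $E$ is $n$-rectifiable.*

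*Proof.* We first show that $C$ is $L$-flat at such a point $x$, with $L=K^2$. Otherwise there are $\delta>0$ and $r_k\to0$ with no $(L,\delta)$-chart at $(x,r_k)$. Pass to a blow-up $(T,o)$ along a subsequence. Choose a bijection $h:\mathbb R^n\to T$ with $h(0)=o$ and
$$|p-q|\le d_W(h(p),h(q))\le L|p-q|.$$

By McShane's theorem, Lipschitz maps into $(\mathbb R^n,|\cdot|)$ or $\ell^\infty$ extend with the same constant. Extend $h^{-1}$ to a 1-Lipschitz map $u:W\to\mathbb R^n$, and extend $i_k^{-1}$ to an $r_k$-Lipschitz map $v_k:W\to\ell^\infty$. Let $\varphi$ be a 1-Lipschitz extension of $r_k\,u\circ i_k$ to $\ell^\infty$, and put $\psi(p)=v_k(h(p/r_k))$. Then $\psi$ is $L$-Lipschitz, $\varphi(x)=0$ and $\psi(0)=x$.

There are $\varepsilon_k\to0$ such that every $c\in C\cap B(x,r_k)$, and every $p\in Q(0,r_k)$, belongs to a pair $(c,p)\in C\times\mathbb R^n$ with $d_W(i_k(c),h(p/r_k))\le\varepsilon_k$. For such a pair,
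$$|\varphi(c)-p|\le\varepsilon_kr_k,\qquad\|\psi(p)-c\|\le\varepsilon_kr_k.$$
So $(\varphi,\psi)$ is an $(L,(L+1)\varepsilon_k)$-chart at $(x,r_k)$. For large $k$ this is a contradiction.

Now choose a countable union $\Gamma\subset X$ of Lipschitz images of compact subsets of $\mathbb R^n$ with $\mu(\Gamma)$ maximal. If $\mu(E\setminus\Gamma)>0$, then $E\setminus\Gamma$ contains a regular set of positive measure. Applying Proposition 2 to that set contradicts maximality. ∎

**Proof of $3\Rightarrow1$.** Let $C$ be regular, let $x$ be a density point of $C$ at which statement 3 holds, and let $(T,o)$ be a blow-up of $C$ at $x$. Put
$$\nu_k=(i_k)_\#(\mu|_C)/\mu(B(x,r_k)).$$
Given $w\in T$, choose $w_k\in i_k(C)$ with $w_k\to w$. For each $R>0$, (1) and the density of $C$ at $x$ give
$$\eta^2R^n-o(1)\le\nu_k(B(w_k,R))\le\eta^{-2}R^n$$
for large $k$. Since $W$ is proper, a subsequence of $\nu_k$ converges weakly to a measure $\nu$. By the lower bound, the support of $\nu$ is exactly $T$.

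For each $k$, glue a copy of $(X,d/r_k)$ to $W$ along $i_k$, and take the completion. Because $x$ is a density point of $C$, the normalised mass of $X\setminus C$ in any bounded set tends to zero. Thus $(T,\nu,o)\in\operatorname{Tan}(\mu,x)$, and so $T\in\operatorname{biLip}(K_x)$. Lemma 3 applies. ∎

The implication $2\Rightarrow3$ is immediate.

**Proof of $1\Rightarrow2$.** We use two results of Kirchheim [K, Lemma 6 and Theorem 9].

- In every $n$-dimensional normed space, $\mathcal H^n(B(0,R))=(2R)^n$.
- If $E$ is $n$-rectifiable, then for almost every $x\in E$ there are a normed space $V=(\mathbb R^n,\|\cdot\|_x)$, a closed set $D\subset E$ containing $x$, and a map $\phi:D\to V$ with $\phi(x)=0$, such that the following holds. As $r\to0$, we have $\mu(D\cap B(x,r))/(2r)^n\to1$, and $\phi$ is $(1+o(1))$-bi-Lipschitz on $D\cap B(x,r)$.

Take such an $x$ at which the upper density bound of Section 1 also holds. Then $\mu(B(x,r))/(2r)^n\to1$, and $x$ is a density point of $D$. In particular $\Theta_*(x)>0$.

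Let $r_k\to0$. If $R_k\to\infty$ slowly enough, then $\phi_k=\phi/r_k$ is $\lambda_k$-bi-Lipschitz on $D_k=D\cap B(x,R_kr_k)$ for the metric $d/r_k$, where $\lambda_k>1$ and $\varepsilon_k:=2R_k(\lambda_k-1)\to0$. The measures $m_k=(\phi_k)_\#(r_k^{-n}\mu|_{D_k})$ on $V$ satisfy
$$m_k\le\lambda_k^n\mathcal H^n,\qquad\liminf_k m_k(B(0,R))\ge(2R)^n=\mathcal H^n(B(0,R))\quad(R>0).$$
Hence $m_k\to\mathcal H^n$ in total variation on every ball.

Attach each $(X,d/r_k)$ to $V$ by declaring $z\in D_k$ to be at distance $\varepsilon_k$ from $\phi_k(z)$. Take the resulting chain metric and complete it. Since $\phi_k$ changes distances by at most $\varepsilon_k$, all these spaces embed isometrically. The copies of $x$ converge to $0$. Testing on Lipschitz functions shows that the copies of $r_k^{-n}\mu$ converge weakly to $\mathcal H^n$ on $V$. Since $r_k^{-n}\mu(B(x,r_k))\to2^n$ and the sequence $r_k$ was arbitrary, statement 2 follows. ∎

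This completes the proof of Theorem A.

## 5. Proof of Theorem B

We verify the hypothesis of Lemma 3. The only extra work arises because the distance in (b) is unpointed, so $x$ need not correspond to the centre of the model ball.

Let $C$ be regular, and let $x$ be a density point of $C$ at which (a)–(c) hold with $K=K_x$. For every $\varepsilon\in(0,1)$ and all small $r$,
$$\begin{gathered}\operatorname{dist}(c,E_r)\le\varepsilon r\quad\text{for }c\in C\cap B(x,(1-\varepsilon)r),\\ \operatorname{dist}(z,C)\le\varepsilon r\quad\text{for }z\in E_r.\end{gathered}\tag{6}$$
The first assertion follows from (a) and (1). The second follows from (c) and the density of $C$ at $x$.

Let $(T,o)$ be a blow-up along $r_k$, and fix $R>0$. Along a subsequence, the metrics $\rho_{Rr_k}(r_kp,r_kq)/r_k$ converge locally uniformly to a metric $\sigma_R$ that is $K$-bi-Lipschitz to $|\cdot|$. By (b) and (6), their closed $R$-balls about $0$ admit maps into $T$ with additive distortion tending to zero. The images lie in $B_T(o,R+o(1))$ and become dense in $U_T(o,R)$.

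A subsequential Hausdorff limit of the closures of the graphs is the graph of an isometric embedding $j_R:(D_R,\sigma_R)\to T$, where
$$D_R\supset O_R:=\{p:\sigma_R(0,p)<R\},\qquad U_T(o,R)\subset j_R(D_R)\subset B_T(o,R).\tag{7}$$

Apply the Arzelà–Ascoli theorem to the maps $j_R^{-1}-j_R^{-1}(o)$ as $R\to\infty$. This identifies $T$, by a $K$-bi-Lipschitz map, with a closed subset of $\mathbb R^n$. We must show that this subset is all of $\mathbb R^n$.

Put $c_R=j_R(0)$. The map $j_R$ is $K^2$-bi-Lipschitz for $|\cdot|$, and $Q(0,R/(2K))\subset O_R$. By invariance of domain, $j_R(O_R)$ is open in $\mathbb R^n$ and contains the open cube of radius $\kappa R$ about $c_R$, where $\kappa=1/(2K^3)$.

Suppose that $T$ has a boundary point $b$ in $\mathbb R^n$, and fix $\beta>d_T(o,b)$. For $R>\beta$, the point $b$ lies in $j_R(D_R)$ but not in $j_R(O_R)$. Hence $d_T(c_R,b)\ge R$, and so $d_T(c_R,o)>R-\beta$. If $0<R'\le R-\beta$, then (7) gives $c_R\notin j_{R'}(O_{R'})$, and therefore
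$$|c_R-c_{R'}|\ge\kappa R'.$$
So for every integer $m\ge2$, the $m+1$ points $c_{i\beta}$ with $m\le i\le2m$ are $\kappa m\beta$-separated and lie in $Q(o,2Km\beta)$. Comparing volumes shows that this is impossible for large $m$.

Thus $T\in\operatorname{biLip}(K)$, and Lemma 3 applies. ∎

**Remark.** Condition (c) was used only for the second half of (6). It can therefore be replaced by the assumption that (a) and (b) hold with every compact subset of $E$ in place of $E$, since one may then take $E_r\subset C$. This inheritance by subsets is the property invoked in the introduction of [B2].

## 6. Condition (c) cannot simply be omitted

We construct a set $E$ with $0<\mathcal H^1(E)<\infty$ and positive lower density almost everywhere that satisfies (a) and (b) with $Y_r=\mathbb R$, but is not 1-rectifiable.

The function $\omega(u)=u\log(e/u)$, with $\omega(0)=0$, is increasing and concave on $[0,1]$. So $d(s,t)=\omega(|s-t|)$ is a complete metric on $X=[0,1]$. Let
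$$S=\Big\{\sum_{k\ge1}a_k2^{-k}:\ a_k\in\{0,1\},\ a_k=0\text{ whenever $k$ is a power of }2\Big\},\qquad E=S\cup(\mathbb Q\cap[0,1]).$$

*Measure and density.* Fixing the first $k$ digits divides $S$ into $n_k\asymp2^k/k$ pieces. They lie in distinct dyadic intervals of length $2^{-k}$, whose $d$-diameter is $\omega(2^{-k})\asymp1/n_k$. In particular $S$ is Lebesgue null. The probability measure $m$ that gives these pieces equal mass satisfies $m(B(x,r))\asymp r$ for $x\in S$ and $r\le1$. Hence $\mathcal H^1|_E=\mathcal H^1|_S\asymp m$. So $E$ has finite positive measure, and positive lower density at every point of $S$.

*Approximation.* Take $E_r=E\cap B(x,r)$, so that (a) is trivial. For $0<x<1$ and small $r=\omega(u)$, the set $E_r$ is dense in $[x-u,x+u]$. As $u\to0$,
$$\frac{\omega(\lambda u)}{\omega(u)}=\lambda-\frac{\lambda\log\lambda}{\log(e/u)}\longrightarrow\lambda\qquad\text{uniformly for }0<\lambda\le2.$$
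Thus $d_{GH}(E_r,[-r,r])=o(r)$, which is (b).

*Unrectifiability.* Let $P\subset\mathbb R$ be compact and let $\gamma:P\to(S,d)$ be 1-Lipschitz. For $s<t$ in $P$, let $(a_i,b_i)$ be the gaps of $P$ in $[s,t]$. Extend $\gamma$ affinely across the gaps. Since $S$ is Lebesgue null, the intermediate value theorem gives
$$|\gamma(s)-\gamma(t)|\le\sum_i|\gamma(a_i)-\gamma(b_i)|.$$
Subadditivity of $\omega$ then gives $d(\gamma(s),\gamma(t))\le\sum_i(b_i-a_i)$.

Cut $P$ at finitely many of its largest gaps. This covers $\gamma(P)$ by finitely many sets whose diameters sum to at most the total length of the remaining gaps. That length can be made arbitrarily small, so $\mathcal H^1(\gamma(P))=0$. Since $\mathcal H^1(S)>0$, the set $E$ is not 1-rectifiable.
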